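\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\hR}{\widehat R}
\newcommand{\hS}{\widehat S}
\newcommand{\hT}{\widehat T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Free groups and generalized dimension subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R,S,T$ be normal subgroups of a group $G$, with corresponding ideals $\br,\bs,\bt$ in $\Z[G]$. Ivanov, Mikhailov and Wu proved by homotopy theory that the square of any element of $G\cap(1+\|\br,\bs,\bt\|)$ lies in the commutator subgroup $\|R,S,T\|$. We give a short proof which uses only commutator identities and the universal property of free groups. An element $g$ of the generalized dimension subgroup is lifted to the free group on the elements of $G$, and inverting all letters of the lift shows that $g\equiv g^{-1}$ modulo $\|R,S,T\|$.
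\end{abstract}

\maketitle

\section{Introduction}

For a group $G$ and a two-sided ideal $\mathbf a$ of the integral group ring $\Z[G]$, the \emph{generalized dimension subgroup} is
$$D(G,\mathbf a):=G\cap(1+\mathbf a).$$
The problem of describing such subgroups without reference to the group ring is discussed in \cite{Gupta}, \cite{MP}. For normal subgroups $R,S,T$ of $G$, write $\br=(R-1)\Z[G]$, $\bs=(S-1)\Z[G]$, $\bt=(T-1)\Z[G]$. Bergman and Dicks \cite{BD} showed that $D(G,\br\bs+\bs\br)=[R,S]$. The analogues of the two sides for three subgroups are built from
\begin{align*}
\|R,S,T\|&:=[R,S\cap T]\,[S,R\cap T]\,[T,R\cap S],\\
\|\br,\bs,\bt\|&:=\br(\bs\cap\bt)+(\bs\cap\bt)\br+\bs(\br\cap\bt)+(\br\cap\bt)\bs+\bt(\br\cap\bs)+(\br\cap\bs)\bt .
\end{align*}
The inclusion $\|R,S,T\|\subseteq D(G,\|\br,\bs,\bt\|)$ follows from the identity
\begin{equation}\label{comm}
[x,y]-1=x^{-1}y^{-1}\bigl((x-1)(y-1)-(y-1)(x-1)\bigr).
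\end{equation}
The purpose of this paper is an elementary proof of the following result.

\begin{theorem}[Ivanov, Mikhailov, Wu \cite{IMW}]\label{main}
Let $R,S,T$ be normal subgroups of a group $G$. If $g\in D(G,\|\br,\bs,\bt\|)$, then $g^2\in\|R,S,T\|$. Hence
$$\frac{D(G,\|\br,\bs,\bt\|)}{\|R,S,T\|}$$
is a vector space over $\Z/2$.
\end{theorem}

An example in \cite{IMW} shows that this quotient can be non-trivial. The proof given there embeds it in the kernel of the Hurewicz homomorphism $\pi_2(\Omega X)\to H_2(\Omega X)$ for a homotopy colimit $X$ of classifying spaces. That proof uses the computation of $\pi_3(X)$ in \cite{EM}, which rests on the Brown--Loday theorem \cite{BL}, together with crossed cubes of simplicial rings and Whitehead's exact sequence \cite{W}. Mikhailov remarks in \cite[Section 3]{M} that he knows no proof without homotopy theory, and we have found none in the literature.

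Our proof runs as follows. One may assume that $\|R,S,T\|=1$ and $G=RST$. Let $F$ be the free group on the non-trivial elements of $G$. It has two evaluations in $G$, sending the letter $g$ to $g$ and to $g^{-1}$, and it has three normal subgroups $\hR,\hS,\hT$ lying over $R,S,T$. First we show that the two evaluations agree on $\hR\cap\hS\cap\hT\cap[F,F]$. Then we lift each element of $\|\br,\bs,\bt\|$ to a word in $\hR\cap\hS\cap\hT$ which is killed by both evaluations. When the element is $g-1$, these two facts give $g=g^{-1}$.

No result of the cited papers is used in the proofs, but several ideas have precedents. The group $F$ is a discrete version of Milnor's free group construction, which was applied to symmetric ideals in \cite{MPW}. Proposition \ref{inv} was suggested by the sequence of \cite{W}: for simply connected $X$, the kernel of $\pi_3(X)\to H_3(X)$ is a quotient of $\Gamma(\pi_2(X))$, on which $-1$ acts trivially. In the case we need, Lemma \ref{retr} is an instance of the Hopf formula for $H_3$ \cite{BE}; our proof uses the Mal'cev operation $xy^{-1}z$, as in the commutator theory of \cite{Smith}. Lemma \ref{split} is a relative of Miller's theorem on relations among commutators in a free group \cite{Miller}.

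Section \ref{s2} contains two commutator lemmas, which are applied to $F$ in Section \ref{s3}. Theorem \ref{main} is proved in Section \ref{s4}. There we also recover the extension of the Bergman--Dicks formula found in \cite{IMW}.

\section{Two lemmas about commutators}\label{s2}

We write $[x,y]=x^{-1}y^{-1}xy$ and $[A,B,C]=[[A,B],C]$. Recall that $[A,B]$ is normalized by $A$ and $B$, that $[A,BC]=[A,B][A,C]$ for normal subgroups, and that the kernel of $A*B\to A\times B$ is $[A,B]$. Note also that $\|R,S,T\|\subseteq R\cap S\cap T$. Factoring out $\|R,S,T\|$ therefore respects the intersections of $R,S,T$, and produces a triple with $\|R,S,T\|=1$.

\begin{lemma}\label{retr}
Let $\rho,\sigma$ be commuting idempotent endomorphisms of a group $P$, with kernels $R,S$. Then
$$R\cap S\cap[P,P]\subseteq[R,S]\,[R\cap S,P].$$
\end{lemma}

\begin{proof}
Let $K$ be the right hand side. Put $\omega=\rho\sigma$ and $\mu(w)=\sigma(w)\omega(w)^{-1}\rho(w)$. In the product
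$$\mu(vw)=\sigma(v)\cdot\bigl(\sigma(w)\omega(w)^{-1}\bigr)\cdot\bigl(\omega(v)^{-1}\rho(v)\bigr)\cdot\rho(w)$$
the two middle factors lie in $R$ and in $S$, respectively. Interchanging them shows that $\mu$ is a homomorphism modulo $K$. The elements $\mu(w)$ and $w$ have the same image under $\rho$ and under $\sigma$. So they differ by an element of $R\cap S$, which is central modulo $K$. Hence $\mu(w)\equiv w \pmod K$ for $w\in[P,P]$. On the other hand, $\mu(w)=1$ for $w\in R\cap S$.
\end{proof}

\begin{lemma}\label{split}
Let $R,S,T$ be normal subgroups of a group $P$ with $\|R,S,T\|=1$, and let bars denote images in $P/T$. Suppose that $\bar P$ is free with a basis $X\sqcup Y\sqcup Z$, and that $\bar R$ and $\bar S$ are the normal closures of $X\cup Z$ and $Y\cup Z$. Then
$$[R,S,P]\cap T=1.$$
\end{lemma}

\begin{proof}
Take distinct letters $z_1,\dots,z_{m-1}\in Z$, where $m\geq1$, and put
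$$V_0=\langle X\rangle,\qquad V_i=\langle z_i\rangle\quad(0<i<m),\qquad V_m=\langle Y\rangle.$$
Let $P_i$ be the preimage of $V_0*\dots*V_i$ in $P$. Every element of $[R,S,P]$ lies in $[R\cap P_m,S\cap P_m,P_m]$ for a suitable choice of the letters. So it suffices to show that the latter group meets $T$ trivially.

We construct inductively a normal subgroup $L_i$ of $P_i$ which lies in $R\cap S$ and maps isomorphically onto the kernel of
$$p_i\colon\bar P_i\to V_0\times\dots\times V_i.$$
Put $L_0=1$, and let $1\leq i\leq m$. The groups $\bar P_{i-1}\subseteq\bar R$ and $V_i\subseteq\bar S$ are free, so they lift isomorphically to subgroups $A\subseteq R$ and $B\subseteq S$. Since $\bar P_i=\bar P_{i-1}*V_i$, the group $\langle A,B\rangle$ maps isomorphically onto $\bar P_i$. Thus $[A,B]\subseteq R\cap S$ maps isomorphically onto the kernel of $\bar P_i\to\bar P_{i-1}\times V_i$. It is normal in $P_i=\langle A,B\rangle T$, because $T$ centralizes $R\cap S$. Put
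$$L_i=[A,B]\,L_{i-1}.$$
The image of $[A,B]$ meets $\bar P_{i-1}$ trivially, so $L_i$ maps isomorphically onto $\operatorname{Ker}p_i$. Clearly $P_{i-1}$ normalizes $L_i$. So does $B$: we have $L_{i-1}\subseteq R\cap P_{i-1}=(R\cap T)A$, and $R\cap T$ centralizes $B$, whence $[L_{i-1},B]\subseteq[A,B]$. As $P_i=\langle P_{i-1},B\rangle$, the induction is complete.

Now let $r\in R\cap P_m$ and $s\in S\cap P_m$. The last coordinate of $p_m(\bar r)$ and the first coordinate of $p_m(\bar s)$ are trivial, and the factors $V_1,\dots,V_{m-1}$ are abelian. So $p_m(\bar r)$ and $p_m(\bar s)$ commute, and
$$[r,s]\in L_mT\cap R\cap S=L_m(R\cap S\cap T).$$
The group $R\cap S\cap T$ is central in $P=RST$. Hence $[R\cap P_m,S\cap P_m,P_m]\subseteq L_m$, and $L_m\cap T=1$.
\end{proof}

\section{The free group on the elements of a group}\label{s3}

\subsection{Lifting normal subgroups}
Let $F=F(G)$ be the free group on letters $e_g$, $1\neq g\in G$, and put $e_1=1$. For a normal subgroup $R$ of $G$, define
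$$\hR=\operatorname{Ker}\bigl(F(G)\to F(G/R)\bigr),\qquad e_g\mapsto e_{gR}.$$
This is the normal closure of the elements $e_ge_h^{-1}$ with $g\equiv h\pmod R$. In particular, the image of $\hR$ in $F/\hT=F(G/T)$ is $\widehat{RT/T}$.

Given normal subgroups $R,S$, call $q=(a,b,c,d)\in G^4$ a \emph{square} if
$$a\equiv b,\ \ c\equiv d\pmod R,\qquad b\equiv c,\ \ d\equiv a\pmod S.$$
For a square $q$, put
$$u(q)=a-b+c-d\in\br\cap\bs,\qquad z(q)=e_ae_b^{-1}e_ce_d^{-1}\in\hR\cap\hS.$$

\begin{lemma}\label{reps}
Let $R,S$ be normal subgroups of $G$.
\begin{enumerate}
\item $\hR$ and $\hS$ are the kernels of two commuting idempotent endomorphisms of $F$.
\item The elements $u(q)$ generate $\br\cap\bs$ additively.
\item If $G=RS$, then $F$ has a basis $X\sqcup Y\sqcup Z$ such that $\hR$ and $\hS$ are the normal closures of $X\cup Z$ and $Y\cup Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a representative $\omega(g)$ for each coset $gRS$, with $\omega(1)=1$. Each coset $gR$ meets $\omega(g)S$. Choose its representative $\rho(g)$ in the intersection, taking $\omega(g)$ itself whenever $\omega(g)\in gR$. Choose representatives $\sigma(g)\in gS\cap\omega(g)R$ of the cosets of $S$ in the same way. Then $\rho,\sigma\colon G\to G$ are idempotent maps fixing $1$, and $\rho\sigma=\sigma\rho=\omega$.

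(1) Take the endomorphisms $e_g\mapsto e_{\rho(g)}$ and $e_g\mapsto e_{\sigma(g)}$.

(2) Extend $\rho,\sigma$ linearly to $\Z[G]$. They kill $\br$ and $\bs$, respectively, so $(1-\rho)(1-\sigma)$ is the identity on $\br\cap\bs$. This operator sends $g$ to $u(q)$ for the square $q=(g,\rho(g),\omega(g),\sigma(g))$.

(3) Here $\omega$ is constant, so $\rho(G)\cap\sigma(G)=\{1\}$. The sets
\begin{gather*}
X=\{e_g\mid 1\neq g\in\sigma(G)\},\qquad Y=\{e_g\mid 1\neq g\in\rho(G)\},\\
Z=\{e_g\,e_{\rho(g)}^{-1}e_{\sigma(g)}^{-1}\mid g\notin\rho(G)\cup\sigma(G)\}
\end{gather*}
form a basis, since we have only multiplied the letters outside $X\cup Y$ by words in $X\cup Y$. The first endomorphism in (1) kills $X\cup Z$ and fixes $Y$. The second kills $Y\cup Z$ and fixes $X$.
\end{proof}

\subsection{Inversion of letters}
Let $\theta$ be the automorphism of $F$ given by $\theta(e_g)=e_g^{-1}$. It preserves every subgroup $\hR$. It acts on the abelian group $\hR/[\hR,F]$ by inversion, because $\theta(e_ge_h^{-1})=e_g^{-1}e_h$ is conjugate to $(e_ge_h^{-1})^{-1}$.

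\begin{proposition}\label{inv}
Suppose that $G=RST$ with $R,S,T$ normal. Then
$$\theta(v)\equiv v\pmod{\|\hR,\hS,\hT\|}\qquad\text{for all }v\in\hR\cap\hS\cap\hT\cap[F,F].$$
\end{proposition}

\begin{proof}
Work in $P=F/\|\hR,\hS,\hT\|$, on which $\theta$ still acts, and let $\cR,\cS,\cT$ be the images of $\hR,\hS,\hT$. Lemma \ref{reps}(3), applied to $G/T$, shows that this triple satisfies the hypotheses of Lemma \ref{split}. In particular, $P=\cR\cS\cT$. Since $\cT$ centralizes $\cR\cap\cS$, we have $[\cR\cap\cS,P]\subseteq[\cR,\cS]$. So Lemmas \ref{retr} and \ref{reps}(1), applied to $F$, show that the image of $v$ lies in $[\cR,\cS]$.

Consider the commutator map
$$\cR\times\cS\longrightarrow[\cR,\cS]/[\cR,\cS,P].$$
It is multiplicative in each variable, and its target is abelian. It is trivial when the first variable lies in $[\cR,\cR]$, in $[\cR,\cS]$, or in $[\cR,\cT]\subseteq\cR\cap\cT$. The product of these three subgroups is $[\cR,P]$. By symmetry, the map factors through $\cR/[\cR,P]\times\cS/[\cS,P]$, where $\theta$ inverts both factors. Therefore
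$$\theta([r,s])\equiv[r^{-1},s^{-1}]\equiv[r,s]\pmod{[\cR,\cS,P]}$$
for $r\in\cR$, $s\in\cS$. Thus the image of $\theta(v)v^{-1}$ lies in $[\cR,\cS,P]\cap\cT$, which is trivial by Lemma \ref{split}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\subsection{The case of three subgroups}
Let $g-1\in\|\br,\bs,\bt\|$. Then $g-1\in\br\cap\bs\cap\bt$, so $g\in R\cap S\cap T$. Passing to a quotient, we may assume that $\|R,S,T\|=1$, and we must show that $g=g^{-1}$.

We may also assume that $G=RST$. Indeed, put $H=RST$ and consider the projection $\Z[G]\to\Z[H]$ which deletes the terms outside $H$. It fixes $g-1$. It is a map of $\Z[H]$-bimodules, so it takes $\br,\bs,\bt$ into the corresponding ideals of $\Z[H]$. It then does the same for $\bt(\br\cap\bs)=(T-1)(\br\cap\bs)$, for $(\br\cap\bs)\bt=(\br\cap\bs)(T-1)$, and for the other four summands of $\|\br,\bs,\bt\|$.

Define homomorphisms
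$$\eps\colon F\to G,\quad e_h\mapsto h,\qquad\qquad \alpha\colon F\to(\Z[G],+),\quad e_h\mapsto h-1.$$
The kernel of $\alpha$ is $[F,F]$. The map $\eps$ takes $\hR,\hS,\hT$ into $R,S,T$, so it kills $\|\hR,\hS,\hT\|$. Consider the subgroup
$$W=\{w\in\hR\cap\hS\cap\hT\mid \eps(w)=\eps\theta(w)=1\}.$$
We claim that
\begin{equation}\label{lift}
\|\br,\bs,\bt\|\subseteq\alpha(W).
\end{equation}
By Lemma \ref{reps}(2) and the symmetry in $R,S,T$, it suffices to treat the elements $(t-1)u(q)$ and $u(q)(t-1)$, where $t\in T$ and $q=(a,b,c,d)$ is a square. They are the images under $\alpha$ of the words
$$z(tq)\,z(q)^{-1}\qquad\text{and}\qquad z(qt)\,z(q)^{-1},$$
where the squares $tq$ and $qt$ are formed coordinatewise. These words lie in $\hR\cap\hS$. They also lie in $\hT$, since $tq\equiv q\equiv qt\pmod T$. Finally, the elements
$$\eps(z(q))=ab^{-1}cd^{-1}\qquad\text{and}\qquad\eps\theta(z(q))=a^{-1}bc^{-1}d$$
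belong to $R\cap S$, so they commute with $t$. Replacing $q$ by $tq$ or $qt$ leaves one of them as it is and conjugates the other by $t^{\pm1}$. So neither changes, and both words lie in $W$. This proves \eqref{lift}.

Choose $w\in W$ with $\alpha(w)=g-1$, and put $v=e_gw^{-1}$. Then $v\in\hR\cap\hS\cap\hT\cap[F,F]$, and Proposition \ref{inv} gives
$$g=\eps(v)=\eps\theta(v)=g^{-1}.$$
A group in which all squares are trivial is abelian, so Theorem \ref{main} is proved.\qed

\subsection{The case of two subgroups}
The same lifting, without $\theta$ and Lemma \ref{split}, gives the other identification obtained in \cite{IMW}. For $T=1$ it is the formula of \cite{BD}.

\begin{theorem}[\cite{IMW}]
Any normal subgroups $R,S,T$ of $G$ satisfy
$$D\bigl(G,\br\bs+\bs\br+(\br\cap\bs)\bt+\bt(\br\cap\bs)\bigr)=[R,S][R\cap S,T].$$
\end{theorem}

\begin{proof}
The inclusion $\supseteq$ follows from \eqref{comm}. For the converse we may assume, as above, that the right hand side is trivial and that $G=RST$. Then $R\cap S$ is central, and $\eps$ kills $\hR\cap\hS\cap[F,F]$ by Lemmas \ref{retr} and \ref{reps}(1).

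The ideal on the left lies in $\alpha(\hR\cap\hS\cap\operatorname{Ker}\eps)$. For the summands involving $\bt$, use the words from the proof of \eqref{lift}. A generator $(r-1)h(s-1)$ of $\br\bs$ lifts to $z(rhs,hs,h,rh)$, which is killed by $\eps$, and $\bs\br$ is treated symmetrically. If $g-1$ lies in the ideal and $w$ is such a lift of it, then $e_gw^{-1}\in\hR\cap\hS\cap[F,F]$. Hence $g=\eps(e_gw^{-1})=1$.
\end{proof}

\end{document}
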